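\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\newtheorem{problem}{Open Problem}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZF}{\mathrm{ZF}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Coll}{Coll}

\begin{document}

\title{On complete non-categorical second order theories in collapse extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Saarinen, V\"a\"an\"anen and Woodin that, over any model of ZFC, some set forcing produces a complete finitely axiomatized second order theory with non-isomorphic models of cardinality $\aleph_1$. We also show that collapsing the continuum to $\omega$, with no preparation, always produces such a theory with models of the cardinality of the new continuum. The earlier proof makes the ground model reals definable without parameters, by an iteration of fast club forcing and a coding argument. We instead quantify over candidates for the ground model, and use the Baire Category Theorem to see that they all yield the same theory.
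\end{abstract}

\section{Introduction}

Call a second order theory \emph{complete} if no second order sentence of its vocabulary separates two of its models, and \emph{categorical} if any two of its models are isomorphic. Whether the first property implies the second is a question going back to Fraenkel and Carnap; see \cite{SVW} for the history. Counting refutes the implication for arbitrary theories. Our concern is with finite theories, that is, with single sentences.

Ajtai \cite{Ajtai} showed that a Cohen real over $L$ gives rise to two countable structures which are second order equivalent without being isomorphic. Solovay \cite{Solo} showed that complete sentences are categorical in $L$, but not always after $\aleph_1$ Cohen reals are added to $L$. Saarinen, V\"a\"an\"anen and Woodin examined the effect of large cardinals. Under PD, a complete sentence with a countable model is categorical \cite[Theorem 3]{SVW}. On the other hand, over \emph{every} model of ZFC one can force a complete non-categorical sentence with a model of cardinality $\aleph_1$ \cite[Theorem 14]{SVW}. The purpose of this paper is to give a simpler proof of this last result, which is Theorem~\ref{main} below.

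Homogeneity of Cohen forcing readily supplies second order equivalent structures. The difficulty is to axiomatize their theory by one sentence, since that sentence apparently has to identify the ground model. In \cite{SVW} this is achieved by a countable support iteration of fast club forcing of length $\omega_2$, followed by $\aleph_1$ Cohen reals. Each ground model real is coded by three interlaced sets of ordinals, and a further lemma controls the tails of the iteration.

We do not identify the ground model. We collapse the continuum to $\omega$, and our sentence asks only that a real be suitably generic over \emph{some} candidate for the ground model, one over which comeager many reals are so generic. Each candidate determines a complete theory, by homogeneity. Two candidates determine the same theory, because two comeager sets meet. Thus fast clubs, the long iteration and the coding of reals all disappear.

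This comparison of candidates is the only ingredient which we believe to be new. The structures we use and the homogeneity argument are Ajtai's (see \cite[Theorem 23]{Vaa}), padded to uncountable size. The ground model is recovered from a parameter by the approximation property of Hamkins \cite{Ham}, as in the definability theorem of Laver \cite{Lav} and Woodin \cite{Woo}; see \cite{GJ} for the setting of $H(\kappa^+)$. Quantification over such parameters occurs in Reitz's work on the Ground Axiom \cite{Rei}. The properties of Cohen reals in a collapse extension go back to Solovay \cite{Sol70}. We use no result of \cite{SVW}. Beyond basic forcing we quote two textbook facts, stated where they are needed.
\medskip

\noindent\emph{Notation:} Second order logic has its full semantics, and $\Th_2(M)$ is the set of second order sentences true in $M$. A cardinal $\kappa$ is \emph{second order characterizable} if ``the domain has cardinality $\kappa$'' can be expressed by a second order sentence. Examples are $\aleph_1$ and $2^{\aleph_0}$. The theory $\ZF^-$ is ZF without Power Set, with the schemes of Separation and Collection.

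A \emph{real} is a subset of $\omega$, identified with a point of $2^\omega$. For an infinite ordinal $\mu$, we take $\Coll(\omega,\mu)$ to be $\mu^{<\omega}$ under reverse inclusion, and we write
\[
\bP_\mu=2^{<\omega}\times\mu^{<\omega}
\]
for its product with Cohen forcing. A generic filter on $\bP_\mu$ is identified with the corresponding pair $(x,g)\in 2^\omega\times\mu^\omega$.

\section{Candidates for the ground model}\label{cand}

In this section we work in ZFC. Fix an uncountable cardinal $\kappa$, and let $H=H(\kappa^+)$ be the set of sets of hereditary cardinality at most $\kappa$. For Theorem~\ref{main} only $\kappa=\aleph_1$ is needed. Note that $\kappa$ is definable in $(H,\in)$ as the largest cardinal.

To each real $x$ we attach the structure
\[
M_x=(\kappa\cup[x],\in),\qquad\text{where }[x]=\{y\subseteq\omega: x\mathbin{\triangle}y\text{ is finite}\}.
\]
Its domain is a transitive set of cardinality $\kappa$. Isomorphic transitive sets are equal, and every class $[x]$ has members which are not ordinals. Therefore
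\begin{equation}\label{iso}
M_x\cong M_y\iff M_x=M_y\iff [x]=[y].
\end{equation}

To each parameter $T\in H$ we attach the transitive set
\[
N_T=\bigcup\{L_{\kappa^+}[B] : B\subseteq\kappa\text{ and }B\cap t\in T\text{ for all }t\in T\}\subseteq H.
\]
We call $T$ \emph{covering} if every subset of $N_T$ of cardinality at most $\kappa$ is included in an element of $N_T$. This one condition guarantees that we can force over $N_T$. The proof is the usual one for almost universal classes \cite[Theorem 13.9]{Jech}.

\begin{lemma}\label{zf}
If $T$ is covering, then $N_T\models\ZF^-$.
\end{lemma}

\begin{proof}
Write $N=N_T$. Each $L_{\kappa^+}[B]$ is a transitive model of $\ZF^-$, and by covering any finitely many elements of $N$ lie in a single $L_{\kappa^+}[B]\subseteq N$. Hence $N$ satisfies Extensionality, Foundation, Infinity, Pairing, Union and $\Delta_0$-Separation.

Formulas may now have parameters from $N$. Given $a\in N$ and $\psi(\vec v,w)$, choose a witness for each tuple $\vec s$ from $a$ such that $N\models\exists w\,\psi(\vec s,w)$. At most $\kappa$ witnesses are chosen. So by covering there is $b\in N$ such that $a\subseteq b$ and
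\begin{equation}\label{bound}
N\models\forall\vec v\in a\,\bigl(\exists w\,\psi(\vec v,w)\leftrightarrow\exists w\in b\ \psi(\vec v,w)\bigr).
\end{equation}
This gives Collection.

For Separation it is enough to show that for every formula $\varphi$ and every $a\in N$, some $\Delta_0$ formula is equivalent in $N$ to $\varphi$ on tuples from $a$. We use induction on $\varphi$. The atomic and Boolean steps are immediate. If $\varphi$ is $\exists w\,\psi$, take $b$ as in (\ref{bound}) and a $\Delta_0$ formula $\psi_0$ equivalent to $\psi$ on tuples from $b$. Then $\exists w\in b\ \psi_0$ is as required.
\end{proof}

Suppose $T$ is covering and $\omega\le\mu<\omega_1$. Then $\bP_\mu\in L_{\kappa^+}\subseteq N_T$. Let $C(T,\mu)$ be the set of reals $x$ for which there is $g\in\mu^\omega$ such that
\[
(x,g)\text{ is $\bP_\mu$-generic over }N_T\quad\text{and}\quad N_T[x,g]=H.
\]
We need the Truth Lemma, whose proof uses neither Power Set nor countability of the model.

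\begin{fact}[{\cite[Section IV.2]{Kunen}}]
Let $N$ be a transitive model of $\ZF^-$, let $\bP\in N$ be a poset, and let $K$ be $\bP$-generic over $N$. A sentence $\sigma$ of the forcing language holds in $N[K]$ if and only if $N\models(p\Vdash\sigma)$ for some $p\in K$.
\end{fact}

\begin{lemma}\label{hom}
Suppose $T$ is covering and $\omega\le\mu<\omega_1$. Then $\Th_2(M_x)=\Th_2(M_y)$ for all $x,y\in C(T,\mu)$.
\end{lemma}

\begin{proof}
Let $g$ and $h$ witness that $x$ and $y$ belong to $C(T,\mu)$, and suppose $M_x\models\psi$. For any real $v$, all relations on $M_v$ belong to $H$. Hence ``$M_v\models\psi$'' is expressed in $(H,\in)$ by a first order formula $\psi^*(v)$. Since $N_T[x,g]=H\models\psi^*(x)$, some condition $(p,q)$ forces $\psi^*(\dot x)$ over $N_T$, where $\dot x$ names the first coordinate of the generic pair.

Consider the automorphism of $\bP_\mu$ which interchanges the values $y(n)$ and $p(n)$ at each place $n<|p|$ of the first coordinate, and the values $h(n)$ and $q(n)$ at each place $n<|q|$ of the second. It is given by finitely many ordinals, so it belongs to $N_T$. It carries $(y,h)$ to a generic pair $(y',h')$ which extends $(p,q)$, with $N_T[y',h']=N_T[y,h]=H$. Thus $H\models\psi^*(y')$. Since $[y']=[y]$, we get $M_y=M_{y'}\models\psi$.
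\end{proof}

\section{Forcing non-categoricity}

We first check that after a collapse one of the sets $C(T,\mu)$ is comeager. The parameter $T$ will come from the true ground model. We use the standard factorization of the collapse:

\begin{fact}[{\cite[Corollary 26.10]{Jech}}]
Let $\lambda$ be an infinite cardinal, let $G$ be $\Coll(\omega,\lambda)$-generic over $V$, and let $x\in V[G]$ be a real with $V[x]\ne V[G]$. Then $V[G]=V[x][g]$ for some $g$ which is $\Coll(\omega,\lambda)$-generic over $V[x]$.
\end{fact}

\begin{lemma}\label{exist}
Let $\lambda\ge 2^{\aleph_0}$ be a cardinal and let $G$ be $\Coll(\omega,\lambda)$-generic over $V$. In $V[G]$, suppose $\kappa$ is an infinite cardinal with $\kappa^{\aleph_0}=\kappa$. Then in $V[G]$ there is a covering $T\in H(\kappa^+)$ such that $C(T,\lambda)$ is comeager.
\end{lemma}

\begin{proof}
The notions of Section~\ref{cand} are computed in $V[G]$. There $\lambda$ is countable, so $\lambda<\kappa$, and $V$ and $V[G]$ agree on $\kappa^+$. Let
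\[
T=\{t\in V: t\subseteq\kappa\text{ and }|t|^V\le\lambda\}.
\]
In $V[G]$ this is a family of countable subsets of $\kappa$. As $\kappa^{\aleph_0}=\kappa$, we have $T\in H$.

\medskip\noindent\emph{The set $N_T$ is $H(\kappa^+)^V$.}
If $B\subseteq\kappa$ is in $V$, then $B\cap t\in T$ for all $t\in T$. Conversely, suppose $B\subseteq\kappa$ has this property, and let $\dot B$ be a name for it. In $V$, choose for each condition $p$ an ordinal $\xi_p<\kappa$ such that $p$ does not decide ``$\xi_p\in\dot B$'', if there is one. The set $t$ of chosen ordinals is in $T$. So $B\cap t\in V$, and some $p\in G$ decides the value of $\dot B\cap\check t$. For this $p$ no $\xi_p$ can have been chosen. Hence $B=\{\xi<\kappa:p\Vdash\check\xi\in\dot B\}\in V$.

Thus $N_T$ is the union of the models $L_{\kappa^+}[B]$ with $B\in\mathcal P(\kappa)^V$. This union is $H(\kappa^+)^V$, since each element of $H(\kappa^+)^V$ is coded by such a set $B$ and can be decoded in $L_{\kappa^+}[B]$.

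\medskip\noindent\emph{The parameter $T$ is covering.}
Let $f\colon\kappa\to N_T$ be in $V[G]$, and let $\dot f$ be a name for it which is forced to be a function. In $V$, the set of those $a\in H(\kappa^+)^V$ such that $p\Vdash\dot f(\check\xi)=\check a$ for some $p$ and some $\xi<\kappa$ has cardinality at most $\lambda\cdot\kappa=\kappa$. It is therefore an element of $N_T$, and it includes the range of $f$.

\medskip\noindent\emph{The set $C(T,\lambda)$ is comeager.}
The dense subsets of $2^{<\omega}$ which lie in $V$ form a countable family in $V[G]$, since $(2^{\aleph_0})^V\le\lambda$. So the reals of $V[G]$ which are Cohen generic over $V$ form a comeager set. Let $x$ be one of them. As $\lambda$ is uncountable in $V[x]$, we have $V[x]\ne V[G]$. The Fact above and the Product Lemma give $g$ such that $(x,g)$ is $\bP_\lambda$-generic over $V$ and $V[x,g]=V[G]$. Every subset of $\kappa$ in $V[x,g]$ has a $\bP_\lambda$-name in $H(\kappa^+)^V$, and these subsets code all elements of $H$. Hence $N_T[x,g]=H$, and $x\in C(T,\lambda)$.
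\end{proof}

We make no attempt to single out this parameter $T$. Our sentence allows every parameter which satisfies the conclusion of the lemma.

\begin{theorem}\label{general}
Let $\lambda\ge2^{\aleph_0}$ be a cardinal. Then $\Coll(\omega,\lambda)$ forces the following: for every infinite second order characterizable $\kappa$ with $\kappa^{\aleph_0}=\kappa$, there is a complete second order sentence which has $2^{\aleph_0}$ models up to isomorphism, all of cardinality $\kappa$.
\end{theorem}

\begin{proof}
Work in the extension and fix $\kappa$. Let
\[
X=\bigcup\{C(T,\mu): T\in H\text{ is covering, }\omega\le\mu<\omega_1,\ C(T,\mu)\text{ is comeager}\}.
\]
The set $X$ is first order definable in $(H,\in)$ without parameters. Indeed, with all quantifiers ranging over $H$:
\begin{itemize}
\item ``$a\in N_T$'' says that $a\in L_\gamma[B]$ for some ordinal $\gamma$ and some $B\subseteq\kappa$ such that $\forall t\in T\,(B\cap t\in T)$.
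\item ``$T$ is covering'' says that every $A\subseteq N_T$ is included in some $b\in N_T$.
\item ``$x\in C(T,\mu)$'' says that for some $g\in\mu^\omega$, the filter given by $(x,g)$ meets every dense subset of $\bP_\mu$ in $N_T$, and every set is the value under this filter of a name in $N_T$.
\item ``$C(T,\mu)$ is comeager'' says that for some sequence $\langle D_n:n<\omega\rangle$ of dense subsets of $2^{<\omega}$, every real with an initial segment in each $D_n$ belongs to $C(T,\mu)$.
\end{itemize}
On a domain of cardinality $\kappa$, second order logic interprets $(H,\in)$ in the usual way. An element of $H$ is represented by a point of a well-founded extensional relation on a subset of the domain, and equality and membership are expressed by means of isomorphisms between transitive parts of such relations. As $\kappa$ is second order characterizable, there is thus a second order sentence $\phi$, in one binary relation symbol, which says
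\begin{center}
``the domain has cardinality $\kappa$, and the structure\\ is isomorphic to $M_x$ for some $x\in X$.''
\end{center}

By Lemma~\ref{exist}, $X$ is comeager, so it has cardinality $2^{\aleph_0}$. The classes $[x]$ are countable, so by (\ref{iso}) the sentence $\phi$ has $2^{\aleph_0}$ models up to isomorphism.

To see that $\phi$ is complete, let $x,y\in X$. Then $x\in C(T,\mu)$ and $y\in C(T',\mu')$, where $T$ and $T'$ are covering and both sets are comeager. By the Baire Category Theorem some real $z$ lies in both sets. Two applications of Lemma~\ref{hom} give
\[
\Th_2(M_x)=\Th_2(M_z)=\Th_2(M_y).\qedhere
\]
\end{proof}

Theorem~\ref{general} always applies to the continuum of the extension. To reach $\aleph_1$ we only have to make CH true there.

\begin{theorem}[Saarinen, V\"a\"an\"anen and Woodin]\label{main}
Over any model of ZFC, some set forcing produces a finitely axiomatized second order theory which is complete, has a model of cardinality $\aleph_1$, and is not categorical.
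\end{theorem}

\begin{proof}
Let $\lambda=2^{\aleph_0}$. Collapse $2^\lambda$ to $\lambda^+$ with conditions of size at most $\lambda$. This adds no subsets of $\lambda$, so afterwards $\lambda=2^{\aleph_0}$ and $2^\lambda=\lambda^+$. Now force with $\Coll(\omega,\lambda)$. There are $\lambda^+$ nice names for reals, and $\lambda^+$ becomes $\aleph_1$. Hence $\aleph_1^{\aleph_0}=\aleph_1$ in the final model, and Theorem~\ref{general} applies with $\kappa=\aleph_1$.
\end{proof}

The forcing is smaller than any inaccessible cardinal, so by the method of L\'evy and Solovay \cite{LS} it preserves measurable, supercompact and similar cardinals. We thus recover the conclusion of \cite{SVW} that such cardinals do not imply the categoricity of complete sentences.

The longer construction of \cite{SVW} has features which go beyond the statement of Theorem~\ref{main} and which we do not reproduce. It preserves $\aleph_1$, whereas ours does not. Its variants also cover uncountable $\kappa$ with $\kappa^{\aleph_0}>\kappa$, and give theories with more models \cite[Corollaries 15 and 16]{SVW}.

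\section{Open questions}

The collapse served to give any two candidates a generic real in common. We do not know whether Cohen forcing alone would do.

\begin{problem}
Assume CH. Does adding $\aleph_1$ Cohen reals always produce a complete non-categorical second order sentence with a model of cardinality $\aleph_1$?
\end{problem}

For uncountable $\kappa$, the assumption $\kappa^{\aleph_0}=\kappa$ was used only to put the parameter $T$ into $H(\kappa^+)$. In general the ground model's $H(\kappa^+)$ need not be definable in its generic extension, even from parameters \cite{GJ}.

\begin{problem}
Does Theorem~\ref{general} hold for all uncountable second order characterizable $\kappa$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ajtai} M. Ajtai, Isomorphism and higher order equivalence, \emph{Ann. Math. Logic} 16 (1979), 181--203.

\bibitem{GJ} V. Gitman and T. A. Johnstone, On ground model definability, arXiv:1311.6789.

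\bibitem{Ham} J. D. Hamkins, Extensions with the approximation and cover properties have no new large cardinals, \emph{Fund. Math.} 180 (2003), 257--277.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kunen} K. Kunen, \emph{Set Theory}, College Publications, 2011.

\bibitem{Lav} R. Laver, Certain very large cardinals are not created in small forcing extensions, \emph{Ann. Pure Appl. Logic} 149 (2007), 1--6.

\bibitem{LS} A. L\'evy and R. M. Solovay, Measurable cardinals and the continuum hypothesis, \emph{Israel J. Math.} 5 (1967), 234--248.

\bibitem{Rei} J. Reitz, The ground axiom, \emph{J. Symbolic Logic} 72 (2007), 1299--1317.

\bibitem{SVW} T. Saarinen, J. V\"a\"an\"anen and W. H. Woodin, On the categoricity of complete second order theories, arXiv:2405.03428.

\bibitem{Sol70} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

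\bibitem{Solo} R. M. Solovay, posting to the FOM list, 16 May 2006, \url{https://cs.nyu.edu/pipermail/fom/2006-May/010561.html}.

\bibitem{Vaa} J. V\"a\"an\"anen, Model theory of second order logic, arXiv:2508.01788.

\bibitem{Woo} W. H. Woodin, The continuum hypothesis, the generic-multiverse of sets, and the $\Omega$ conjecture, in \emph{Set Theory, Arithmetic, and Foundations of Mathematics}, Lecture Notes in Logic 36, Cambridge University Press, 2011, 13--42.

\end{thebibliography}

\end{document}
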